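\documentclass[preprint,aps,12pt,notitlepage,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}

\title{Single production of vectorlike quarks with charge 5/3 at the HL-LHC: a larger reach from boosted semileptonic top quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a vectorlike $(X,T)$ doublet that couples to the first and third quark generations with strength $g^*$ and mixing parameter $R_L$. For the single production of $X\to tW^+$ at the 14 TeV LHC we propose a same-sign dilepton selection built on a boosted semileptonic top quark and a veto on the recoil. At leading order and in the boosted limit, we derive a lower bound on the signal acceptance and an upper bound on the irreducible $t\bar tW^+$ background, both in closed form. We then assume a reconstruction efficiency of 30\% and a total background of three times that bound. With 3000 fb$^{-1}$, $M_X=3$ TeV and $R_L=1$, the expected exclusion (discovery) reach is $g^*=0.020$ (0.032), against 0.06 (0.11) in the best earlier projection. The gain in $g^*$ rises from 1.4 at 2 TeV to about 3 at 3 TeV, and the projection extends to 4 TeV.
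\end{abstract}

\maketitle

\section{Introduction}

Vectorlike quarks (VLQs) with TeV masses are a common ingredient of extensions of the Standard Model (SM)~\cite{handbook}. A state $X$ of charge $5/3$ appears, in particular, when a custodial symmetry protects the $Zb\bar b$ coupling~\cite{custodial}. Its decay $X\to tW^+$ gives two $W$ bosons of equal charge, and hence a clean same-sign dilepton signal~\cite{CS,MW}. If $X$ also couples to the up quark, valence quarks make its single production large even for small couplings~\cite{Atre,Cacc,Buch}.

The CMS search for pair production excludes $M_X<1630$ GeV when $Br(X\to tW)=1$~\cite{CMSpair}. CMS has also searched the Run 2 data for singly produced $tW$ resonances~\cite{CMSb,CMSB}. Those results are given for excited and vectorlike bottom quarks, and we know of no interpretation of them for an $X$ produced from valence quarks.

Most projections for the high-luminosity LHC (HL-LHC) assume a coupling to the top quark alone~\cite{Shang,Han,Canbay}. The latest, by Canbay~\cite{Canbay}, uses a neural network and excludes a left-handed coupling of 0.1 (0.4) up to 1800 (2970) GeV. For couplings to both the up and the top quark, the best projection we know is that of Liu, Hu and Li~\cite{LHL}. At $M_X=3$ TeV and 3000 fb$^{-1}$ they find an exclusion (discovery) reach of $g^*=0.1$ (0.2) for $R_L=0.1$ and 0.06 (0.11) for $R_L=1$.

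Their selection keeps only 2.9\% of the dileptonic signal at 2 TeV. It requires a forward jet and conventionally isolated leptons, whereas the lepton and the $b$ quark from a TeV top are typically separated by only $\Delta R\approx0.2$--$0.3$. Its thresholds do not grow with $M_X$, so 17 background events remain at every mass.

In this work we use the collimated lepton--$b$ pair as the main tag. Mini-isolation, which makes this possible, is due to Rehermann and Tweedie~\cite{RT} and is used by CMS~\cite{CMSB}. Boosted methods for heavy top partners were advocated in Ref.~\cite{Back}. What is new here is the selection, the bounds in Eqs.~(\ref{acc}) and (\ref{ttW}), and the resulting reach.

No events were simulated. The two bounds are derived at leading order (LO) and at leading power in the boost of the decaying particles. The reach is a projection that also needs the signal normalization of Ref.~\cite{LHL} and two assumptions, on the efficiency and on the remaining backgrounds, which we state and vary. We claim no improvement for $R_L=0$ or for $M_X<2$ TeV.

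Section II gives the model and the production and decay distributions. Section III contains the selection, the bounds and the reach. Section IV compares the results with earlier work.

\section{The $X$ quark in a simplified model}

\subsection{Effective Lagrangian}

We use the parametrization of Refs.~\cite{Buch,LHL},
\begin{equation}
{\cal L}_X=\frac{g\,g^*}{\sqrt{2(1+R_L)}}\,\bar X_R\gamma^\mu W^+_\mu\left(\sqrt{R_L}\,u_R+t_R\right)+{\rm h.c.}
\end{equation}
For $M_X\gg m_t$ it gives $Br(X\to tW)=1/(1+R_L)$ and $\Gamma_X/M_X=g^{*2}M_X^2/(16\pi v^2)$, with $v=246$ GeV. We use the narrow-width approximation and quote results only where $\Gamma_X/M_X<0.1$. The valence-induced $tW$ rate then depends on the couplings only through
\begin{equation}
\hat g=g^*\frac{\sqrt{R_L}}{1+R_L}.
\label{ghat}
\end{equation}
We take $m_t=173$ GeV, $m_W=80.4$ GeV, $a\equiv m_W^2/m_t^2=0.216$ and $m_b=0$. The $W$ branching ratios are $B_\ell=0.216$ to $e\nu$ or $\mu\nu$ and $B_h=0.676$ to hadrons.

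\subsection{Production cross section}

The process $uq\to Xq'$, with $q=u,c,\bar d,\bar s$, proceeds by $W$ exchange in the $t$ channel. At LO,
\begin{equation}
\frac{d\hat\sigma}{d|t|}\propto\frac{n(|t|)}{\hat s^2(|t|+m_W^2)^2},\qquad 0\le|t|\le\hat s-M_X^2,
\label{prod}
\end{equation}
where $n=(\hat s-M_X^2-|t|)(\hat s-|t|)$ for a quark $q$ and $n=\hat s(\hat s-M_X^2)$ for an antiquark. In both cases $n$ does not increase with $|t|$. The fraction of events with $|t|<q_0^2$ is therefore at least what it would be for constant $n$ on $[0,\infty)$. Since $(p_T^X)^2=tu/\hat s\le|t|$,
\begin{equation}
{\rm Prob}(p_T^X<q_0)\ge\frac{q_0^2}{q_0^2+m_W^2}.
\label{recoil}
\end{equation}
This holds at each $\hat s$, and hence for any parton distribution functions (PDFs).

For $g^*=0.2$ and $R_L=0.17$, Ref.~\cite{LHL} gives LO cross sections of 236 fb at 1.5 TeV and 108 fb at 2 TeV. They include $X\bar tj$ production, which we discard. Its share is about 2\% at 2 TeV: the $R_L=0$ discovery contour of Ref.~\cite{LHL} corresponds to 28 events at $g^*=0.4$, which rescales to 6 of the 375 benchmark events. Removing this share, rounding down and keeping the slope between the two masses, we adopt
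\begin{equation}
\sigma B\equiv\sigma(pp\to Xj)\,Br(X\to tW)=18\ {\rm pb}\times\hat g^2\,e^{-1.56\,(M_X/{\rm TeV}-2)} .
\label{xsec}
\end{equation}

Above 2 TeV this is an extrapolation. To check it, and later to bound the background, we use the Les Houches benchmark PDFs~\cite{LH}. They are defined at $\mu_0^2=2$ GeV$^2$, with $\alpha_s(\mu_0)=0.35$, by
\begin{equation}
\begin{aligned}
xu_v&=5.1072\,x^{0.8}(1-x)^3, & xd_v&=3.06432\,x^{0.8}(1-x)^4,\\
xg&=1.7\,x^{-0.1}(1-x)^5, & x\bar d&=0.19399\,x^{-0.1}(1-x)^6,\\
\bar u&=(1-x)\,\bar d, & s=\bar s&=0.2\,(\bar u+\bar d).
\end{aligned}
\label{pdf}
\end{equation}
We evolve the moments $f_N=\int_0^1dx\,x^{N-1}f$ at LO with four flavors to $\mu=1$ TeV. The evolution variable is $\zeta=(6/25)\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]=0.3354$. For $N=3$, nonsinglet moments are multiplied by $e^{-25\zeta/9}$. The singlet and gluon moments $(\Sigma_3,g_3)$ are multiplied by
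\begin{equation}
\exp\left[\zeta\begin{pmatrix}-25/9&14/15\\ 7/9&-83/15\end{pmatrix}\right].
\end{equation}
Every quark and antiquark distribution thus obeys
\begin{equation}
f_3(\mu)=0.3939\,f_3(\mu_0)+0.00152\,\Sigma_3(\mu_0)+0.0102\,g_3(\mu_0).
\label{evol}
\end{equation}
Treating $N=4,5$ in the same way, and writing $q=u+c+\bar d+\bar s$, we find
\begin{equation}
u_{3,4,5}=0.0427,\ 0.0135,\ 0.00541,\qquad q_{3,4,5}=0.0471,\ 0.0141,\ 0.00555 .
\end{equation}

For $M_X\gg m_W$, Eq.~(\ref{prod}) integrates to $\hat\sigma\propto1-M_X^2/\hat s$. With $\tau=M_X^2/E_{\rm cm}^2$ and $E_{\rm cm}=14$ TeV, it follows that
\begin{equation}
\int d\tau\,\tau^{N-2}\sigma\propto\frac{u_Nq_N}{N(N-1)} .
\end{equation}
If $\sigma\propto e^{-\lambda M_X}$, the ratio of moment $N+1$ to moment $N$ is $(2N-1)(2N-2)/(\lambda E_{\rm cm})^2$. The values above give $\lambda=1.47$ and 1.51 TeV$^{-1}$, from moments whose mean masses lie between 2.7 and 5.3 TeV. Equation~(\ref{xsec}) falls slightly faster than this.

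\subsection{Decay distributions}

At leading power in $m_t/M_X$ and $m_W/M_X$, the $X$ decays to a longitudinal $W$ and a top quark of positive helicity. The lepton from this $W$ carries a momentum fraction $x$ with density $6x(1-x)$.

For $t\to b\ell^+\nu$ we need the distribution of the neutrino~\cite{CJ,Shelton}. In the top rest frame let $y=2E_\nu/m_t\in[a,1]$, and let $\vartheta$ be the angle between the neutrino and the boost axis. The squared amplitude is proportional to $(p_b\cdot p_\nu)\,[p_\ell\cdot(p_t-m_ts_t)]$, where $s_t$ is the spin vector. Kinematics gives
\[
2p_b\cdot p_\nu=m_t^2(y-a),\qquad \frac{2E_\ell}{m_t}=1+a-y,\qquad \cos\theta_{\ell\nu}=1-\frac{2a}{y(1+a-y)} .
\]
Averaging over the azimuth of the lepton around the neutrino, we obtain
\begin{equation}
\frac1\Gamma\frac{d\Gamma}{dy\,d\cos\vartheta}=\frac{G+hK\cos\vartheta}{2{\cal N}},\qquad
G=(y-a)(1+a-y),\qquad K=G-\frac{2a(y-a)}{y}.
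\end{equation}
Here $h\in[-1,1]$ is the polarization along the boost axis and ${\cal N}=(1-a)^2(1+2a)/6=0.1467$. We have $K\le0$, because $y(1+a-y)\le(1+a)^2/4<2a$. We also have $G+K=2(y-a)^2(1-y)/y\ge0$.

For a fast top the neutrino has momentum fraction $x_\nu=y(1+\cos\vartheta)/2$. Since $m_{\ell b}^2=m_t^2(1-y)$, the condition $m_{\ell b}>40$ GeV means $y<y_0=0.9465$. The probability that this condition holds and that $x_\nu<\xi$ is
\begin{equation}
C_h(\xi)=\frac1{\cal N}\int_a^{y_0}dy\,\big[Gr+hKr(r-1)\big],\qquad r=\min(1,\xi/y).
\label{C}
\end{equation}
As $Kr(r-1)\ge0$, we have $C_h\le C\equiv C_{+1}$. For $h=1$ the bracket is concave and nondecreasing in $r\in[0,1]$, so $C$ is concave in $\xi$. The integrals are elementary and give
\begin{equation}
C(\xi)=2.078\,\xi-1.015\,\xi^2\quad(\xi\le a),\qquad C(0.45)=0.722 .
\end{equation}

Thus $C(\xi)\ge2\xi-\xi^2$ for $\xi\le a$, and the margin exceeds 0.016 at both $\xi=a$ and $\xi=0.45$. Between these two points $C$ lies above its chord, while $2\xi-\xi^2$ exceeds its own chord by at most $(0.45-a)^2/4<0.014$. Concavity also puts $C$ below its tangent at zero. Therefore
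\begin{align}
C(\xi)&\ge1-(1-\xi)^2 &&\text{for }0\le\xi\le0.45,\label{Clow}\\
C_h(\xi)&\le2.08\,\xi &&\text{for }0\le\xi\le1\text{ and every }h.\label{Cup}
\end{align}
We apply the first inequality to the signal and the second to the background.

\section{Event selection and discovery potential}

\subsection{Cuts and signal acceptance}

We study
\begin{equation}
pp\to Xj,\qquad X\to t(\to b\,\ell^+_t\nu)\,W^+(\to\ell_W^+\nu),\qquad \ell=e,\mu .
\end{equation}
Leptons have $|\eta|<2.5$ and are mini-isolated. As in Ref.~\cite{CMSB}, their momenta are subtracted from overlapping jets. Jets have $p_T>30$ GeV. The cuts are as follows.
\begin{itemize}
\item Cut 1: There are exactly two leptons, both of positive charge.
\item Cut 2: Exactly one lepton--jet pair has an invariant mass below $m_t$. Its jet is $b$-tagged and its mass exceeds 40 GeV. Its lepton $\ell_t$ has $p_T>60$ GeV, and the other lepton $\ell_W$ has $p_T>120$ GeV.
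\item Cut 3: That pair has $p_T(\ell_tb)>P$, where $P=0.2M_X+0.3$ TeV.
\item Cut 4: The recoil is small, $|\bm p_T(\ell_t\ell_Wb)+\bm p_T^{\rm miss}|<q_0=200$ GeV.
\end{itemize}

We call ${\cal A}$ the parton-level acceptance of Cuts 3 and 4, the $m_{\ell b}$ window and the $\ell_W$ threshold. All other losses go into an efficiency $\epsilon$, discussed in Sec.~III\,C.

For the signal, the variable in Cut 4 is $p_T^X$, so Eq.~(\ref{recoil}) applies. At leading power in $q_0/M_X$, the top and the $W$ both have transverse momentum $p=(M_X/2)\sin\theta$, where $\theta$ is the decay angle to the beam. The $X$ has spin $1/2$, so its decay distribution is a constant plus a term that is odd under reversal of the decay axis. The cuts are even under this reversal, and we may take $\cos\theta$ to be uniform.

Put $\kappa=2P/M_X$, so that $\kappa\ge0.55$ for $M_X\le4$ TeV. Cut 3 reads $x_\nu<1-\kappa/\sin\theta$. By Eq.~(\ref{Clow}), it is satisfied together with the $m_{\ell b}$ window with probability at least $1-\kappa^2/\sin^2\theta$. In these events $p>P$, so $\ell_W$ passes its threshold whenever $x>x_0=120\ {\rm GeV}/P$. Integration over $\cos\theta$ and $x$ gives
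\begin{equation}
{\cal A}\ge\frac{q_0^2}{q_0^2+m_W^2}\,\big(1-3x_0^2+2x_0^3\big)\left[\sqrt{1-\kappa^2}-\kappa^2\ln\frac{1+\sqrt{1-\kappa^2}}{\kappa}\right].
\label{acc}
\end{equation}
This bound rises from 0.22 at 2 TeV to 0.39 at 4 TeV.

\subsection{A bound on the $t\bar tW^+$ background}

Four fifths of the background in Ref.~\cite{LHL} is $t\bar tW^+$. We now bound its irreducible part, in which $t$ and $W^+$ decay leptonically, $\bar t$ decays hadronically, and the $b$ quark from $t$ forms a jet. The true lepton--$b$ pair has $m_{\ell b}<m_t$, so it is the pair chosen by Cut 2.

Let $\bm p$ and $\bm k$ be the transverse momenta of $t$ and $\bar t$, and put $p_W=|\bm p+\bm k|$. Cut 3 requires $p>P$ and Cut 4 requires $k<q_0$, so $p_W>500$ GeV. We neglect $m_W^2/p_W^2$ and treat the decay of $t$ as collinear. We keep $m_t$ in the production process, because the $\bar t$ is slow.

\emph{Parton luminosity.} At LO the process is $u\bar d\to W^+g^*$, $g^*\to t\bar t$, together with its $c$ and $\bar s$ analogues. For the $u\bar d$ channel define
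\begin{equation}
{\cal L}(\hat s)=2\int dY\,x_1u(x_1)\,x_2\bar d(x_2),\qquad x_{1,2}=\frac{\sqrt{\hat s}}{E_{\rm cm}}e^{\pm Y}.
\end{equation}
Multiplying by $(x_1x_2)^2$ and using $dY=dx_1/x_1$, we find
\begin{equation}
\hat s^2{\cal L}(\hat s)\le2E_{\rm cm}^4\,u_3\,\sup_x\big[x^3\bar d(x)\big].
\end{equation}
LO evolution is a convolution with a nonnegative kernel ${\cal E}_{ij}$,
\begin{equation}
x^3f_i(x,\mu)=\sum_j\int_x^1dz\,z^2{\cal E}_{ij}(z)\,(x/z)^3f_j(x/z,\mu_0).
\end{equation}
Hence Eq.~(\ref{evol}) holds as an upper bound when each third moment is replaced by $\sup x^3f$. From Eq.~(\ref{pdf}), the initial suprema are 0.00248 for $\bar d$, 0.0293 for $g$, and at most 0.1332 for $\Sigma$. At 1 TeV this gives $x^3\bar d\le0.00148$, and the same bound holds for $\bar s$. With $u_3+c_3=0.0435$ and the unitarity of the quark mixing matrix, the luminosity summed over all channels satisfies
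\begin{equation}
{\cal L}(\hat s)\le\frac{\Lambda}{\hat s^2},\qquad\Lambda=5\ {\rm TeV}^4 .
\label{lumi}
\end{equation}
The PDFs enter the background bound only through $\Lambda$.

\emph{Matrix element.} Let $Q$ be the $t\bar t$ invariant mass and $M_T^2=Q^2+p_W^2$. Summed over the polarizations of $g^*$, the averaged squared amplitude for $u\bar d\to W^+g^*$ is $\frac29g^2g_s^2F$, with
\begin{equation}
F=\frac{t^2+u^2+2\hat sQ^2}{tu}=\frac{\hat s^2+Q^4}{\hat s\,p_W^2}-2 .
\end{equation}
The second form follows from $t+u=Q^2-\hat s$ and $tu=\hat sp_W^2$.

In the $t\bar t$ rest frame, the spin-summed tensor of the top current is $2Q^2(\delta_{ij}-\beta_i\beta_j)$, where $\bm\beta$ is the top velocity. As a matrix it is at most $2Q^2\delta_{ij}$. It is contracted with a positive semidefinite production tensor and multiplied by $g_s^2/(2Q^4)$. Therefore
\begin{equation}
\overline{|{\cal M}|^2}\le\frac29\,g^2g_s^4\,\frac{F}{Q^2}.
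\end{equation}
Whatever the spin state of the top, Eq.~(\ref{Cup}) bounds the probability that its decay passes the cuts by $2.08(1-P/p)$.

Let $\Delta$ be the rapidity difference between $W$ and $g^*$, and $\Delta'$ that between $\bar t$ and $t$. The three-body cross section is
\begin{equation}
d\sigma=\frac{{\cal L}(\hat s)\,\overline{|{\cal M}|^2}}{256\pi^5\hat s^2}\,d^2p\,d^2k\,d\Delta\,d\Delta' .
\end{equation}
With $\alpha_2=g^2/4\pi$, the cross section after cuts and before branching ratios obeys
\begin{equation}
\sigma_{\rm cut}\le\frac{\alpha_2\alpha_s^2\Lambda}{18\pi^2}\int_{p>P}d^2p\;2.08\Big(1-\frac Pp\Big)\int_{k<q_0}d^2k\int\frac{d\Delta'}{Q^2}\int d\Delta\,\frac F{\hat s^4}.
\label{master}
\end{equation}

\emph{Rapidity of the $W$.} Put $\hat s_0=(M_T+p_W)^2$ and $\rho=(M_T-p_W)/(M_T+p_W)$. Then
\[
Q^2=\rho\hat s_0,\qquad p_W^2=\tfrac14(1-\rho)^2\hat s_0,\qquad M_T^2=\tfrac14(1+\rho)^2\hat s_0 .
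\]
The substitution $\sinh\omega=\sqrt{1-\rho^2}\,\sinh(\Delta/2)$ turns $\hat s=M_T^2+p_W^2+2M_Tp_W\cosh\Delta$ into $\hat s=\hat s_0\cosh^2\omega$. It also gives
\[
d\Delta\le\frac{2\,d\omega}{\sqrt{1-\rho^2}},\qquad 0\le F\le\frac{4(1+\rho^2)}{(1-\rho)^2}\cosh^2\omega-2 .
\]
Using $\int d\omega\,\cosh^{-6}\omega=16/15$ and $\int d\omega\,\cosh^{-8}\omega=32/35$, we obtain
\begin{equation}
p_W^6M_T^2\int d\Delta\,\frac F{\hat s^4}\le\frac2{105}\,(1-\rho^2)^{3/2}(1-\rho)^2\Big(1+\frac32\rho+\rho^2\Big)\le\frac2{105}.
\label{step1}
\end{equation}
The last step uses $1+\frac32\rho+\rho^2\le(1+\rho)^2$.

\emph{Momentum of the $\bar t$.} Take the $x$ axis along $\bm p$ and put $m_k^2=m_t^2+k^2$. We have $M_T\ge p+m_t$ and $Q^2\ge2p\,(m_k\cosh\Delta'-k_x)$, so that
\begin{equation}
\int\frac{d\Delta'}{Q^2}\le\frac{\pi/2+\arcsin(k_x/m_k)}{p\sqrt{m_t^2+k_y^2}} .
\end{equation}
The arcsine is odd in $k_x$, and the weight $p_W^{-6}$ is smaller at $+|k_x|$ than at $-|k_x|$. The arcsine therefore contributes negatively to the integral over the disc $k<q_0$ and can be dropped. What remains is at most $\pi/(2pm_t)$. The integral of the weight is
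\begin{equation}
\int_{k<q_0}\frac{d^2k}{|\bm p+\bm k|^6}=\frac{\pi q_0^2\,(p^2+q_0^2/2)}{(p^2-q_0^2)^4},
\end{equation}
as one sees by applying $\nabla_p^2/16$ to $\int_{k<q_0}d^2k\,|\bm p+\bm k|^{-4}=\pi q_0^2/(p^2-q_0^2)^2$. Hence
\begin{equation}
\int_{k<q_0}d^2k\int\frac{d\Delta'}{p_W^6M_T^2Q^2}\le\frac{\pi^2q_0^2}{2m_tp^9}\,\chi,\qquad
\chi=\frac{1+q_0^2/(2p^2)}{(1+m_t/p)^2\,(1-q_0^2/p^2)^4}.
\label{step2}
\end{equation}
With $w=1/p$,
\[
-\ln\chi\ge2\ln(1+m_tw)+4\ln(1-q_0^2w^2)-\tfrac12q_0^2w^2 .
\]
The right side is concave in $w$, vanishes at $w=0$, and equals 0.027 at $p=650$ GeV. Thus $\chi\le1$ for all $p\ge650$ GeV.

\emph{Result.} We insert Eqs.~(\ref{step1}) and (\ref{step2}) into Eq.~(\ref{master}) and use $\int_P^\infty dp\,p^{-8}(1-P/p)=1/(56P^7)$. For $P\ge650$ GeV,
\begin{equation}
\sigma_{\rm cut}\le\frac{2.08\,\pi}{56\cdot945}\,\frac{\alpha_2\alpha_s^2\Lambda\,q_0^2}{m_tP^7}=0.0153\ {\rm fb}\left(\frac{\rm TeV}P\right)^7,
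\label{ttW}
\end{equation}
where $\alpha_2=0.034$ and $\alpha_s=0.09$. The bound takes no credit for the lepton thresholds or for the jet veto in Cut 2.

\subsection{Efficiency and other backgrounds}

Two inputs cannot be derived at parton level, and we treat them as assumptions.

\emph{(i) The efficiency is $\epsilon=0.3$ for both the signal and $t\bar tW^+$.} This allows 0.85 for each lepton, 0.7 for the $b$ tag, and a further 0.6 for rapidity coverage, the remaining thresholds and the loss to QCD radiation in Cuts 2--4. For comparison, CMS quotes a $b$-tagging efficiency of 80--85\%~\cite{CMSb}. In the Delphes simulation of Ref.~\cite{Canbay}, 28\% of dileptonic top-associated $X$ events at 1 TeV have two same-sign leptons and a $b$ tag.

We apply the $K$-factor of 1.22 used for $t\bar tW^+$ in Ref.~\cite{LHL}, and none for the signal. With $L=3000$ fb$^{-1}$, Eq.~(\ref{ttW}) then bounds the irreducible yield by
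\begin{equation}
b_{\rm irr}=1.22\,L\,B_\ell^2B_h\,\epsilon\times0.0153\ {\rm fb}\,({\rm TeV}/P)^7=0.53\,({\rm TeV}/P)^7 .
\end{equation}

\emph{(ii) The total background is $b=3b_{\rm irr}$.} The extra $2b_{\rm irr}$ is an allowance for $t\bar t$, $W^+W^+jj$, the other $t\bar tW^+$ configurations and further instrumental sources. The following estimate for $t\bar t$ motivates its size but is not a bound.

At LO a $t\bar t$ event needs either a charge flip or a nonprompt lepton. If $\ell_W$ is prompt, Cut 2 requires the $b$ quark from the same top to have $p_T<30$ GeV. For an unpolarized top of transverse mass $m_T$, the $b$ momentum along $\bm p$ is uniform between $(1-a)(p-m_T)/2$ and $(1-a)(p+m_T)/2$. The probability of so soft a $b$ is then below 7\% for $p>700$ GeV. If instead $\ell_W$ is nonprompt and comes from a hadronic top, that top's own jets make the event fail Cut 2.

Reference~\cite{Canbay} gives LO dileptonic $t\bar t$ cross sections of 29.4 fb for $p>0.6$ TeV and 0.356 fb for $p>1.2$ TeV. A power law through these values has index 6.4 and gives 11 fb above $P=0.7$ TeV. For a leptonic top, Eq.~(\ref{Cup}) supplies a further factor $2.08/7.4$.

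Let $f$ be the electron charge-flip probability, and $f'$ the probability that a hadronic antitop fakes the $\ell_t^+b$ pair. With a $K$-factor of 1.6, the $t\bar t$ yield is about
\begin{equation}
1.6\,L\,(11\ {\rm fb})(0.07)\left[\frac{2.08}{7.4}\,\epsilon f+\frac{B_h}{B_\ell}\,f'\right]\simeq310\,f+1.2\times10^4f' .
\end{equation}
In the first term, the two choices of $\ell_W$ cancel the probability $1/2$ that the negative lepton is an electron. The flip rates listed in Ref.~\cite{Canbay} for $Z\to ee$ events are below 0.2\% for $|\eta|<1.52$ and reach 1.7\% at the edge of the acceptance. For $f=10^{-2}$ and an illustrative $f'=10^{-4}$, the yield is 4.3 events, a third of the allowance. It falls with $P$ about as fast as $b_{\rm irr}$.

The $W^+W^+jj$ process leaves 2.4 events after the $b$-tag cut of Ref.~\cite{LHL}, with no analogue of our Cuts 3 and 4. We have not computed the remaining sources, so we vary $b$ widely below.

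\subsection{Exclusion and discovery reach}

We use the same significance formulas~\cite{Cowan} as Ref.~\cite{LHL}, with a background uncertainty $\delta=10\%$:
\begin{equation}
\begin{aligned}
{\cal Z}_{\rm disc}^2&=2(s+b)\ln\frac{(s+b)(1+\delta^2b)}{b+\delta^2b(s+b)}-\frac2{\delta^2}\ln\Big(1+\frac{\delta^2s}{1+\delta^2b}\Big),\\
{\cal Z}_{\rm excl}^2&=2s-2b\ln\frac{b+s+D}{2b}-\frac2{\delta^2}\ln\frac{b-s+D}{2b}-(b+s-D)\Big(1+\frac1{\delta^2b}\Big).
\end{aligned}
\end{equation}
Here $D^2=(s+b)^2-4\delta^2sb^2/(1+\delta^2b)$, and the signal yield is $s=L\,\sigma B\,B_\ell^2\,{\cal A}\,\epsilon$. We require ${\cal Z}_{\rm excl}=2$ for exclusion and ${\cal Z}_{\rm disc}=5$ for discovery.

For the $b=17.3$ of Ref.~\cite{LHL}, these criteria need $s=10.2$ and $s=28.0$. The cut flow of that paper then gives exclusion at $g^*=0.024$ and 0.040 for $R_L=0.1$ and $M_X=1.5$ and 2 TeV. Its quoted values are 0.025 and 0.04, so the two statistical treatments agree.

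Table~\ref{res} gives our results, with ${\cal A}$ set to its lower bound. Other values of $R_L$ follow from Eq.~(\ref{ghat}).

\begin{table}[htb]
\centering
\caption{Acceptance, background and reach at 3000 fb$^{-1}$ under assumptions (i) and (ii). A dash marks a coupling with $\Gamma_X/M_X>0.1$.\label{res}}
\begin{tabular}{l@{\qquad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline\hline
$M_X$ (TeV)&2.0&2.5&3.0&3.5&4.0\\ \hline
$P$ (TeV)&0.7&0.8&0.9&1.0&1.1\\
${\cal A}$&0.218&0.285&0.331&0.366&0.392\\
$b=3b_{\rm irr}$&19.3&7.6&3.3&1.6&0.82\\ \hline
\multicolumn{6}{c}{Exclusion}\\
$s$&10.8&7.0&5.1&4.0&3.3\\
$\sigma B$ (fb)&1.17&0.59&0.37&0.26&0.20\\
$g^*$, $R_L=1$&0.016&0.017&0.020&0.025&0.032\\
$g^*$, $R_L=0.1$&0.028&0.029&0.034&0.043&0.056\\
$g^*$, $R_L=0.01$&0.082&0.085&0.10&0.12&--\\ \hline
\multicolumn{6}{c}{Discovery}\\
$s$&29.7&18.8&13.2&10.0&7.9\\
$\sigma B$ (fb)&3.23&1.57&0.95&0.65&0.48\\
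$g^*$, $R_L=1$&0.027&0.028&0.032&0.039&0.049\\
$g^*$, $R_L=0.1$&0.047&0.048&0.055&0.067&0.086\\
$g^*$, $R_L=0.01$&0.14&0.14&0.16&--&--\\
\hline\hline
\end{tabular}
\end{table}

To see how much the result depends on the inputs, consider $M_X=3$ TeV and $R_L=1$. There our exclusion is $g^*=0.020$ and that of Ref.~\cite{LHL} is 0.06.
\begin{itemize}
\item Adding 17 background events, the whole background of Ref.~\cite{LHL}, gives 0.029.
\item Halving the signal efficiency at fixed background gives 0.028. Making both changes gives 0.041.
\item At $\epsilon=0.3$, the coupling $g^*=0.06$ is still excluded with $b=180$, about 160 times $b_{\rm irr}$.
\item Equation~(\ref{xsec}) implies that the selection of Ref.~\cite{LHL} has an efficiency of 2.1\% at 3 TeV, after 3.8\% at 1.5 TeV and 2.9\% at 2 TeV. If that efficiency in fact stayed at 2.9\%, the cross section would be correspondingly smaller and our limit would be 0.023.
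\end{itemize}
The gain at 3 TeV survives all these changes. The smaller gain at 2 TeV would be lost if the signal efficiency were halved.

With 300 fb$^{-1}$ the background at 3 TeV is $b=0.33$. Requiring at least three signal events for exclusion, and 6.0 for discovery, gives $g^*=0.048$ and 0.068 for $R_L=1$. Both are below the values of Ref.~\cite{LHL} for ten times the luminosity.

\section{Conclusion}

We have proposed a same-sign dilepton search for a singly produced $X$ quark that tags the boosted semileptonic top and vetoes the recoil. At LO and leading power, its acceptance is at least 22--39\% for masses of 2--4 TeV. Its irreducible $t\bar tW^+$ background is bounded by a quantity that falls as the seventh power of the momentum threshold. Table~\ref{sum} compares the resulting reach with that of Liu, Hu and Li.

\begin{table}[htb]
\centering
\caption{Reach in $g^*$ at 3000 fb$^{-1}$ with $\delta=10\%$. The 2 TeV entries for Ref.~\cite{LHL} are recomputed from its cut flow; the others are as quoted there.\label{sum}}
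\begin{tabular}{c@{\quad}c@{\qquad}c@{\quad}c@{\qquad}c@{\quad}c}
\hline\hline
&&\multicolumn{2}{c}{Exclusion}&\multicolumn{2}{c}{Discovery}\\
$R_L$&$M_X$ (TeV)&Ref.~\cite{LHL}&This work&Ref.~\cite{LHL}&This work\\ \hline
0.01&3.0&0.29&0.10&$>0.4$&0.16\\ \hline
0.1&2.0&0.040&0.028&0.067&0.047\\
0.1&2.5&0.07&0.029&0.13&0.048\\
0.1&3.0&0.1&0.034&0.2&0.055\\
0.1&4.0&not studied&0.056&not studied&0.086\\ \hline
1&2.0&0.023&0.016&0.039&0.027\\
1&3.0&0.06&0.020&0.11&0.032\\
1&4.0&not studied&0.032&not studied&0.049\\
\hline\hline
\end{tabular}
\end{table}

At 3 TeV the reach improves by a factor of about 3 in the coupling, or 9--13 in the rate. For $R_L\ge0.1$ a 4 TeV quark could be discovered at a smaller coupling than was previously needed to exclude one of 3 TeV. The gain matters in view of the atomic parity violation bound $g^*\sqrt{R_L/(1+R_L)}<0.078$~\cite{APV}. For $R_L=1$ and $M_X=3$ TeV the earlier discovery threshold lies at this bound, while ours lies a factor of 3.5 below it.

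These projections are conditional on Eq.~(\ref{xsec}) and on assumptions (i) and (ii). A detector-level study is needed to confirm the efficiency for collimated lepton--$b$ pairs and the instrumental backgrounds. For $R_L=0$, and for masses below 2 TeV, the results of Refs.~\cite{Canbay,LHL} are not improved.

\end{document}
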